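# Proving Non-Termination by Finite and Pushdown Automata: Complete Criteria and Their Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-empty set of terms in which every term has a one-step reduct inside the set witnesses non-termination. Endrullis and Zantema gave a sufficient condition on tree automata for such a witness. It requires left-linearity and misses some loops. We give a criterion for arbitrary term rewriting systems that is complete for regular witnesses and for loops, and we show that testing a given regular language is EXPTIME-complete. For string rewriting we obtain the same bound for visibly pushdown languages, which handle a system that provably has no regular witness. The existence of a deterministic context-free witness is $\Sigma^0_2$-complete, so no sound, semi-decidable criterion is complete for context-free witnesses.

## 1 Introduction

The most familiar evidence that a term rewriting system (TRS) does not terminate is a *loop*, a reduction $t\to^+C[t\sigma]$. Many non-terminating systems have none. To handle them, Endrullis and Zantema [8] search for a set of terms that some reduction never leaves. We call a non-empty set $L$ of ground terms a *recurrence set* if every term of $L$ has a one-step reduct in $L$. The main theorem of [8, Section 5] gives conditions on a tree automaton, a quasi-order on its states and a redex selection function, from which a regular recurrence set is obtained.

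That theorem has three limitations. It assumes left-linearity. Its conditions are only sufficient: as noted in [8], they fail for a left-linear system with a cycle of three terms. Finally, it is confined to regular languages. The authors ask for criteria for context-free languages, and they give a string rewriting system (SRS) that they expect to have no regular witness.

We remove the first two limitations and determine how far the third can be removed.

1. We give a criterion for **arbitrary** TRSs, consisting of local conditions on a finite automaton. It applies to **every** system that has a regular recurrence set or a loop (Theorem 14).
2. Deciding whether a given non-deterministic tree automaton accepts a recurrence set is EXPTIME-complete, with no linearity assumption (Theorem 10).
3. For SRSs, the same problem for visibly pushdown automata is EXPTIME-complete (Theorem 19). The system proposed in [8] has such a recurrence set, and we prove that it has no regular witness (Proposition 18, Example 20).
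4. One would like a checkable criterion that is complete for all context-free recurrence sets. None exists, even for SRSs and deterministic languages (Corollary 22).

The idea behind the first result is that a regular language cannot force two large subterms to be equal. Hence a regular recurrence set needs only finitely many values for the repeated variables of the rules.

Section 2 fixes the basic notions, and Section 3 treats tree automata with disequality tests. Section 4 deals with regular recurrence sets and Section 5 with visibly pushdown ones. Section 6 contains the impossibility results, and Section 7 concludes.

#### Related Work

The name *recurrence set* comes from program analysis [13]. Nakano and Iwami [16] specialize the method of [8] to orthogonal systems and use it to disprove termination of eight combinators. Their witnesses are regular recurrence sets as well. Felgenhauer and Thiemann [9] decide whether *all* reducts of a regular language stay in the language, whereas recurrence asks for *some* reduct of each term. Techniques based on patterns of reductions are developed in [7, 18, 19].

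Our upper bound for trees rests on the emptiness test of Comon and Jacquemard for automata with disequality constraints [6]; see also [2]. Lemma 7 is essentially their result, and we include a short proof that follows their pumping strategy. Mere decidability in Theorem 10 can also be derived from the inclusion test for homomorphic images in [12]. Theorem 11 is an analogue, for recurrence, of the linearization results of Kucherov and Tajine for reducibility [15].

Okhotin and Salomaa [17] show that visibly pushdown languages are closed under taking edit-distance neighbourhoods. Cheon et al. [4] obtain EXPTIME-completeness of the associated inclusion problem for a constant distance. In Theorem 19 the rules, and hence the size of an edit, are part of the input.

## 2 Recurrence Sets

Signatures are finite and contain a constant, and arities are written in unary. TRSs are finite, left-hand sides are not variables, and variables of a right-hand side occur in the left-hand side. An SRS has non-empty left-hand sides and can be read as a TRS over unary symbols. Tree automata are bottom-up and, unless stated otherwise, non-deterministic [5]. We write $t\trianglerighteq s$ if $s$ is a subterm of $t$.

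**Definition 1.** Let $L$ be a set of ground terms. A term $t\in L$ is *stuck* if there is no $u\in L$ with $t\to u$. The set $L$ is a *recurrence set* if it is non-empty and has no stuck term.

A TRS with a recurrence set is clearly non-terminating. The proof of the main theorem of [8] shows that every accepted term has a one-step reduct *containing* an accepted term. This gives nothing more.

**Lemma 2.** *Let $L$ be non-empty and regular, and suppose that for every $t\in L$ there are $u$ and $t'\in L$ with $t\to u\trianglerighteq t'$. Then there is a regular recurrence set.*

*Proof.* Take the set of ground terms with a subterm in $L$. ∎

A tree homomorphism $\varphi$ is *non-erasing* if, for every symbol $f$, the term $\varphi(f(x_1,\dots,x_n))$ contains all of $x_1,\dots,x_n$. We say that $R$ *simulates* a TRS $S$ via such a $\varphi$ if $\varphi(\ell)\to_R^+\varphi(r)$ for every rule $\ell\to r$ of $S$.

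**Lemma 3.** *If $R$ simulates a non-terminating TRS $S$, then $R$ is non-terminating.*

*Proof.* If $s\to_S s'$, then $\varphi(s)$ contains at least one copy of the image of the contracted redex. Reducing all copies gives $\varphi(s)\to_R^+\varphi(s')$. ∎

## 3 Tree Automata with Tests

Fix a finite, non-empty set $P$ of positions that is closed under prefixes and suffixes. Put
$$m=|P|,\qquad \kappa=m^3,\qquad \gamma=\binom{m+\kappa}{m}\le 2^{m+\kappa}.$$
All positions in $P$ have length less than $m$. A position is *above* its proper extensions.

**Definition 4.** An *automaton with tests* is a tree automaton $B$ in which every state carries a set of *tests*. A test is a pair of positions $\pi,\pi'\in P$ that start with different indices. In a run $\rho$ on $t$, a test of $\rho(v)$ *fails at $v$* if $t|_{v\pi}$ and $t|_{v\pi'}$ exist and are equal. A run is *valid* if no test fails.

We write $L_q$ for the set of terms with a valid run ending in $q$. The language of $B$ is the union of the $L_q$ with $q$ final.

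**Definition 5.** A *demand* is a set $D$ of at most $\kappa$ pairs $(p,w)$, where $p\in P$ and $w$ is a ground term. A ground term $s$ *meets* $D$ if there is no $(p,w)\in D$ with $s|_p=w$.

Demands describe the replacement of subterms. Let $\rho$ be a run on $t$, and replace $t|_u$ and its run by a term $s\in L_{\rho(u)}$ with a valid run. Outside $s$, a test can be affected only if it sits at a position $v$ above $u$ and one of its two positions, say $v\pi$, is comparable with $u$. Then $v\pi'$ is parallel to $u$, so the subterm there is unchanged. There are two cases.

- The test is *near* if $v\pi=up$ for some $p$. It fails exactly if $s|_p=t|_{v\pi'}$. Near tests sit at distance less than $m$ above $u$, and every state has at most $m^2$ tests. So the near tests together form a demand $D_u$.
- The test is *far* if $v\pi$ is above $u$. It fails for at most one $s$.

We order ground terms by size, then by root symbol, and then lexicographically by their arguments. This total well-order $\prec$ is preserved by contexts.

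The first part of the next lemma is a form of the skew two-families theorem [10].

**Lemma 6.**

(i) *Suppose that $t_i$ meets the demand $D_i$ for $1\le i\le k$, and that $t_i$ does not meet $D_j$ for $i<j$. Then $k\le\gamma$.*

(ii) *Let $Y$ be a finite set of ground terms and $K\ge1$. Suppose that every $y\in Y$ meets a demand that is met by fewer than $K$ elements $y'\prec y$ of $Y$. Then $|Y|\le\gamma K$.*

*Proof.* (i) Identify ground terms with distinct positive integers. Assign to $t$ the point $(t|_p)_{p\in P}$, with coordinate $0$ where $p$ is not a position of $t$. The polynomial $\prod_{(p,w)\in D}(x_p-w)$ is non-zero at this point exactly if $t$ meets $D$. The polynomials of $D_1,\dots,D_k$ have a non-singular triangular evaluation matrix, so they are linearly independent. They lie in the space of polynomials of degree at most $\kappa$ in $m$ variables, which has dimension $\gamma$.

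(ii) Colour $Y$ in increasing order with $K$ colours, giving $y$ a colour not used by the smaller elements that meet its demand. Part (i) applies to each colour class. ∎

**Lemma 7** (cf. [6])**.** *For an automaton with tests of size $n\ge2$ and maximal arity $a$, emptiness is decidable in time $n^{\mathrm{poly}(m,a)}$.*

*Proof.* Let $N$ be the number of states, and put
$$k=2\gamma+1,\qquad K=2m^2(m+Nm^3k).$$
Suppose that the language is non-empty. Let $t$ be its least term, with a valid accepting run $\rho$. For a position $u$ of $t$ put
$$\mathrm{Alt}(u)=\{s\in L_{\rho(u)} : s\prec t|_u \text{ and } s \text{ meets } D_u\}.$$

*Claim: $|\mathrm{Alt}(u)|<K$ for all $u$.*

Otherwise take a highest counterexample $u$ and a set $Z$ of $K$ elements of $\mathrm{Alt}(u)$. By minimality of $t$, for every $s\in Z$ some test fails in $t[s]_u$, and every failing test is far. Let $v(s)$ be the lowest position where one fails. Each position equals $v(s)$ for at most $m^2$ terms $s$.

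Split $Z$ into equal halves $Z_1,Z_2$ such that no $v(s)$ with $s\in Z_1$ is above a $v(s')$ with $s'\in Z_2$. The half $Z_1$ yields at least $m+Nm^3k$ different positions. Discard the $m$ highest. Among the others, at least $mk$ have the same state $q$ and the same failing test $(\pi,\pi')$, where $\pi$ points towards $u$. Taking every $m$-th of these gives positions $v_1,\dots,v_k$, listed from low to high. They are at distance at least $m$ from each other, and at least $m$ below every $v(s')$ with $s'\in Z_2$.

Put $w_i=t|_{v_i\pi'}$. Since the test fails at $v_j$, we have $w_j=t[s]_u|_{v_j\pi}$ for some $s$. For $i<j$ the position $v_j\pi$ is above $v_i$, so $w_i$ is a proper subterm of $w_j$. Consequently the terms
$$t[s]_u|_{v_i}\qquad(s\in Z_2,\ 1\le i\le k)$$
are pairwise different: the subterm at $\pi'$ determines $i$, and then $s$ is determined.

For $s\in Z_2$, no test of $t[s]_u$ fails at or below $v_i$, or at distance less than $m$ above it. So the displayed term belongs to $\mathrm{Alt}(v_i)$. Thus $Y=\bigcup_i\mathrm{Alt}(v_i)\subseteq L_q$ has at least $kK/2>\gamma K$ elements.

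On the other hand, every $y\in\mathrm{Alt}(v_i)$ meets $D_{v_i}$. All smaller elements of $Y$ meeting $D_{v_i}$ lie in $\mathrm{Alt}(v_i)$, which has fewer than $K$ elements by the choice of $u$. This contradicts Lemma 6(ii) and proves the claim.

*The algorithm.* We maintain sets $Y_q\subseteq L_q$, initially empty. A *candidate* is a pair $(f(t_1,\dots,t_j),q)$ such that there is a transition $f(q_1,\dots,q_j)\rightsquigarrow q$ with $t_i\in Y_{q_i}$ for all $i$, and no test of $q$ fails at the root. Repeatedly take an unprocessed candidate $(s,q)$ with least $s$. Add $s$ to $Y_q$ if $s$ meets some demand that is met by fewer than $K$ current elements of $Y_q$.

New candidates are larger than the term just added, so terms are processed in increasing order. Lemma 6(ii) therefore gives $|Y_q|\le\gamma K$ throughout. By the claim and induction on subterms, every $t|_u$ is added to $Y_{\rho(u)}$. Hence the language is non-empty exactly if some $Y_q$ with $q$ final becomes non-empty.

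There are at most $n(\gamma K)^a$ candidates. Only demands made of pairs $(p,y|_p)$ with $y\in Y_q$ need to be tried, and there are at most $(m\gamma K+1)^\kappa$ of them. If terms are stored with shared subterms and their sizes in binary, comparisons take time polynomial in the number of candidates and $a$. ∎

The next lemma says that equalities between terms outside a finite set can always be avoided.

**Lemma 8.** *For every automaton with tests $B$ there is a finite set $X$ of ground terms with the following property. If $B$ has an accepting run in which every failing test compares two copies of a term outside $X$, then $B$ has a valid accepting run, possibly on another term.*

*Proof.* Let $X$ be the union of those sets $\{s\in L_q: s\text{ meets }D\}$ that are finite, where $q$ is a state and $D$ a demand. Suppose that this union is infinite for some $q$. Then we can choose $t_1,D_1,t_2,D_2,\dots$ such that $t_j$ meets $D_j$ but none of $D_1,\dots,D_{j-1}$. The first $\gamma+1$ pairs, in reverse order, contradict Lemma 6(i). So $X$ is finite.

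Among all accepting runs with the stated property, take one with the fewest failures, say $\rho$ on $t$. Suppose that a test $(\pi,\pi')$ fails at $v$, with $v$ as low as possible, and put $u=v\pi$. Then $t|_u\in L_{\rho(u)}\setminus X$.

Let $D\subseteq D_u$ consist of the pairs coming from near tests that do not fail. The term $t|_u$ meets $D$ and is not in $X$, so infinitely many $s\in L_{\rho(u)}$ meet $D$. Choose such an $s\ne t|_u$ for which no far test fails, and put it at $u$.

The chosen failure disappears, and no new failure arises. In every remaining failure at least one side is unchanged, so the compared term is still outside $X$. This contradicts the choice of $\rho$. ∎

## 4 Disproving Termination by Regular Languages

We first decide whether a given regular language is a recurrence set. We then turn the result into a criterion with local conditions.

### 4.1 Testing a Regular Language

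Let $R$ be a TRS, and let $A$ be a tree automaton with states $Q$, final states $F$ and language $L$. We construct an automaton with tests $B$ for the stuck terms of $L$. Let $P$ consist of the empty position and all factors of positions of left-hand sides.

The *type* of a ground term $t$ is the set of states $q$ with $t\rightsquigarrow^*q$. The *type* of a ground context $C$ is the set of $q$ such that $C[q]$ rewrites to a final state. Thus $C[t]\in L$ exactly if the two types intersect. The *profile* of $t$ maps each position $p\in P$ of $t$ to the root symbol and the type of $t|_p$. The profile of $f(t_1,\dots,t_n)$ can be computed from $f$ and the profiles of the $t_i$.

A rule $\ell\to r$ is *critical* for a profile $\theta$ and a context type $\beta$ if the following hold.

- The profile $\theta$ has the function symbols of $\ell$ at their positions.
- The type of $r$ intersects $\beta$. Here each variable gets the type that $\theta$ records at its first occurrence in $\ell$, and $r$ is evaluated by the subset construction.

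So the rule rewrites $C[t]$ at the hole to a term of $L$ exactly if it is critical and all occurrences of each variable of $\ell$ carry equal subterms of $t$.

The states of $B$ are the triples $(\theta,\beta,E)$, where $E$ is a set of unordered pairs of parallel positions in the domain of $\theta$. For every critical rule, $E$ must contain two positions of the same variable in its left-hand side. The pairs in $E$ are promises that the two subterms differ. There is a transition
$$f\big((\theta_1,\beta_1,E_1),\dots,(\theta_n,\beta_n,E_n)\big)\rightsquigarrow(\theta,\beta,E)$$
if the following hold.

- $\theta$ is the profile computed from $f,\theta_1,\dots,\theta_n$.
- Each $\beta_i$ is the context type computed from $\beta$, $f$ and the types of the other arguments.
- $\{ip,ip'\}\in E$ implies $\{p,p'\}\in E_i$.

The tests of a state are the pairs in $E$ that start with different indices. A state is final if $\beta=F$ and the type recorded at the root intersects $F$.

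For a set $X$ of ground terms, let $R_X$ be obtained from $R$ by instantiating, in each rule and in all possible ways, the variables repeated in the left-hand side by terms from $X$. The system $R_X$ is left-linear.

**Lemma 9.** *The automaton $B$ accepts exactly the stuck terms of $L$. Moreover, if $t\in L$ is stuck with respect to $R_X$, then $B$ has an accepting run on $t$ whose failing tests compare only terms outside $X$.*

*Proof.* In an accepting run all profiles are correct, by induction from the leaves. Then all context types are correct, by induction from the root. If the run is valid, then every promise is true, since it is passed down until it becomes a test. So no critical rule matches, and the term is stuck.

Now let $t\in L$ be stuck with respect to $R_X$. Label each position with its profile, its context type, and the set $E$ of all pairs of parallel positions that do not carry two copies of a term in $X$. These labels are states, since otherwise a critical rule would give an $R_X$-step into $L$. They form an accepting run as required. Taking for $X$ the set of all ground terms shows that stuck terms are accepted. ∎

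**Theorem 10.** *Given a TRS $R$ and a tree automaton $A$, deciding whether $A$ accepts a recurrence set is EXPTIME-complete.*

*Proof.* The set $P$ has polynomial size, and $B$ can be constructed in exponential time. By Lemmas 7 and 9, the absence of stuck terms is decidable in exponential time. Non-emptiness of $L$ is decidable in polynomial time.

Universality of tree automata is EXPTIME-hard [5]. Given an automaton with language $L_0\subseteq T(\Sigma)$, take new symbols $g,h$ and the rules $g(x)\to h(x)$ and $h(x)\to h(x)$. Then $g(T(\Sigma))\cup h(L_0)$ is a recurrence set exactly if $L_0=T(\Sigma)$. ∎

**Theorem 11.** *Every regular recurrence set of $R$ is a recurrence set of $R_X$ for some finite $X$.*

*Proof.* Take $X$ from Lemma 8 for the automaton $B$. If some term were stuck with respect to $R_X$, then by Lemmas 8 and 9 some term would be stuck with respect to $R$. ∎

### 4.2 A Complete Criterion

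**Example 12.** The system
$$a\to b,\qquad f(a,b)\to g(a),\qquad g(x)\to f(x,x)$$
is given in [8] as lying outside the scope of the main theorem there. The two copies of $a$ in $f(a,a)$ receive the same state, so a redex selection function cannot select just one. Yet $\{g(a),f(a,a),f(a,b)\}$ is a recurrence set.

We therefore let a state record which steps are *available* below it. Its parent can then choose among the steps of its arguments.

For a deterministic complete automaton, write $[t]$ for the state of a term $t$, which may have states at its leaves. As in [8], the automaton is *monotonic* for a quasi-order $\le$ if its transition functions are monotone and its set $F$ of final states is upward closed.

**Definition 13.** A *certificate* for a TRS $R$ consists of:

- a left-linear TRS $S$ and a non-erasing homomorphism $\varphi$, with reductions showing that $R$ simulates $S$ via $\varphi$;
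- a deterministic complete automaton over the signature of $S$, with states $Q$ and non-empty language, that is monotonic for a quasi-order $\le$;
- a relation $\Rightarrow$ on $Q$;
- for each $q\in Q$, a set $M(q)$ of pairs $(w,\alpha)$, where $w$ is a non-variable subterm of a left-hand side of $S$ and $\alpha:\mathit{Var}(w)\to Q$.

We require the following, where (a) and (b) range over all transitions $f(q_1,\dots,q_n)\rightsquigarrow q$.

(a) If $(w,\alpha)\in M(q)$, then $w=f(w_1,\dots,w_n)$. For each $i$, either $w_i$ is a variable and $\alpha(w_i)\le q_i$, or $(w_i,\alpha|_{\mathit{Var}(w_i)})\in M(q_i)$.

(b) If $q\Rightarrow p$, then either $p\le[r\alpha]$ for some rule $\ell\to r$ of $S$ with $(\ell,\alpha)\in M(q)$, or $p\le[f(q_1,\dots,p_i,\dots,q_n)]$ for some $i$ and some $p_i$ with $q_i\Rightarrow p_i$.

(c) For every $q\in F$ there is $p\in F$ with $q\Rightarrow p$.

**Theorem 14.** *Let $R$ be an arbitrary TRS.*

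(i) *If $R$ has a certificate, then $R$ is non-terminating.*

(ii) *Every regular recurrence set of $R$ is the language of a certificate in which $\varphi$ is the identity and $S$ consists of instances of rules of $R$.*

(iii) *If $R$ admits a loop, then $R$ has a certificate.*

*Proof.* (i) By (a), left-linearity and induction on $t$, if $(w,\alpha)\in M([t])$, then $t=w\sigma$ for some $\sigma$ with $\alpha(x)\le[\sigma(x)]$ for all $x\in\mathit{Var}(w)$. By (b), monotonicity and a second induction, if $[t]\Rightarrow p$, then $t\to_St'$ for some $t'$ with $p\le[t']$. By (c), the language is a recurrence set of $S$. Now apply Lemma 3.

(ii) By Theorem 11, the given set $L$ is a recurrence set of a finite left-linear system $S=R_X$. Take a deterministic complete automaton for $L$, with evaluation $[\cdot]_0$. Assign to a ground term $t$ the triple
$$\Big([t]_0,\ \ \{(w,\,x\mapsto[\sigma(x)]_0): t=w\sigma\},\ \ \{[t']_0: t\to_St'\}\Big),$$
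where $w$ ranges over the non-variable subterms of left-hand sides of $S$.

Since $S$ is left-linear, the triple of $f(t_1,\dots,t_n)$ depends only on $f$ and the triples of the $t_i$. So the triples that occur are the states of a deterministic complete automaton for $L$. Define the remaining data as follows.

- $q\le q'$ if their first components agree.
- $(w,\alpha)\in M(q)$ if replacing the values of $\alpha$ by their first components gives a pair in the second component of $q$.
- $q\Rightarrow p$ if the first component of $p$ lies in the third component of $q$.

Monotonicity is immediate. Every transition is realized by some term $t=f(t_1,\dots,t_n)$. Condition (a) follows by decomposing a match $t=w\sigma$. For (b), take a step $t\to_St'$ witnessing $q\Rightarrow p$. A root step gives the first alternative, with $\alpha(x)=[\sigma(x)]$. A step $t_i\to_St_i'$ gives the second, with $p_i=[t_i']$. Condition (c) holds because $L$ has no stuck term.

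(iii) Let $t\to^+C[t\sigma]$, and let $x_1,\dots,x_n$ be the variables of $t$. Add a symbol $g$, put $\varphi(g(x_1,\dots,x_n))=t$, and let $\varphi$ fix the other symbols. Then $R$ simulates the left-linear rule
$$g(x_1,\dots,x_n)\to C[g(x_1\sigma,\dots,x_n\sigma)].$$
The ground terms containing $g$ form a regular recurrence set of this rule. Apply (ii) to it. ∎

By Lemma 2, Theorem 14 applies whenever the main theorem of [8] does. By Example 12 it is strictly stronger already for left-linear systems.

**Remark 15 (SAT encoding).** Fix $S$ and the number of states. Introduce Boolean variables for the transitions and for $F$, $\le$, $\Rightarrow$ and $M$. Non-emptiness, monotonicity and the values $[r\alpha]$ can be encoded as in [8]. Conditions (a)–(c) then add a formula of size polynomial in the number of states.

**Example 16.** Let $R$ be the rule $f(x,x)\to f(s(x),s(x))$. A step preserves the occurrences of $f$. For one of them it increases the number of leading symbols $s$ of the first argument, and for the others it leaves that number unchanged. Hence $R_X$ terminates for every finite $X$, and by Theorem 11 there is no regular recurrence set. The rule does have a certificate, with $S=\{g(x)\to g(s(x))\}$ and $\varphi(g(x))=f(x,x)$.

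## 5 Disproving Termination by Visibly Pushdown Languages

We now turn to string rewriting and to the system proposed in the conclusions of [8].

**Example 17.** Let $U$ consist of the rules
$$\begin{aligned}
bB&\to Bb, & BX&\to Xb, & aX&\to abb, & bcd&\to BcD,\\
Dd&\to dD, & YD&\to dY, & Ye&\to dde, & bcd&\to XcY.
\end{aligned}$$
It rewrites $ab^ncd^ne$ to $ab^{n+1}cd^{n+1}e$ for every $n\ge1$.

We first confirm that regular languages do not suffice for $U$, even if any number of steps is allowed.

**Proposition 18.** *There is no non-empty regular language $L$ such that every $w\in L$ satisfies $w\to_U^+w'$ for some $w'\in L$.*

*Proof.* A *cell* of a word is a factor $\lambda c\mu$ with $\lambda\in\{b,B,X\}^*$ and $\mu\in\{d,D,Y\}^*$ maximal, together with a directly preceding $a$ and a directly following $e$ where present. Each step takes place inside one cell or outside all cells, and it preserves this decomposition. A cell is *live* if it has an infinite reduction.

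Call an application of $bcd\to XcY$ a *turn*. Without turns, no $X$ or $Y$ is created, so the four rules that move or remove them apply finitely often. After that, $bcd\to BcD$ lowers the number of letters $b$, and the remaining two rules only sort letters. Hence every infinite reduction turns some cell infinitely often.

Give $b,B,d,D$ weight 1 and $X,Y$ weight 2. A turn raises the weights of $\lambda$ and $\mu$ by one, and the other rules preserve them. *We claim that in a live cell the two weights are equal.*

Consider an infinite reduction of the cell. Letters $X$ are created at the right end of $\lambda$, removed at its left end, and never pass each other. If one were never removed, then $aX\to abb$ would apply only finitely often. The length of $\lambda$ would stay bounded while its weight grew without bound. So every $X$ is eventually removed.

If an $X$ has a $b$ or another $X$ to its left in $\lambda$, then this remains true after every step, and that $X$ is never removed. Consequently $\lambda=B^ib$ for some $i$ just before each turn. By symmetry, $\mu=dD^j$ for some $j$ at that moment.

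By the weights, $\lambda=B^{i+1}b$ just before the next turn. In between, the new $X$ has destroyed exactly the $i$ old letters $B$. So $bcd\to BcD$ has been applied exactly $i+1$ times. By symmetry it has been applied exactly $j+1$ times. Thus $i=j$. Since the difference of the weights is invariant, the claim follows.

Now suppose that $L$ exists, and choose $w_0\in L$ with the fewest live cells. Take $w_0\to^+w_1\to^+\cdots$ with all $w_n\in L$. The number of live cells does not increase. Some cell is turned infinitely often, so it is live in every $w_n$ and its $\lambda$ becomes arbitrarily long. For large $n$, pumping a factor of this $\lambda$ gives a word of $L$ in which that cell has unequal weights and the other cells are unchanged. This word has fewer live cells than $w_0$, a contradiction. ∎

Partition the alphabet into *calls*, *returns* and *internal* letters. A *visibly pushdown automaton* (VPA) [1] is a non-deterministic pushdown automaton without $\varepsilon$-moves that accepts by final state. It pushes one symbol on a call, pops one on a return (or observes that the stack is empty), and does not access the stack otherwise.

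A word is *well matched* if its calls and returns form balanced brackets. Its *summary* $\langle s\rangle$ is the set of pairs of states $(p,q)$ such that the automaton can read $s$ from $p$ to $q$. This does not depend on the stack. The summary of a well-matched product of letters and well-matched factors is computable from these letters and the summaries of the factors.

The difficulty is that one rewrite step can change the partner of every surrounding call.

**Theorem 19.** *Given an SRS and a VPA, deciding whether the VPA accepts a recurrence set is EXPTIME-complete.*

*Proof.* Universality of VPAs is EXPTIME-hard [1]. Hardness therefore follows as in Theorem 10, with new internal letters $g,h$.

For the upper bound, let $L$ be the given language. Let $m$ bound the lengths of both sides of all rules, and put $n=3m+1$. We construct a VPA of exponential size that is non-empty exactly if $L$ has a stuck word. This suffices, because emptiness of pushdown automata is decidable in polynomial time.

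*Padding.* Add a call $\lhd$ and a return $\rhd$, and let $A$ be a VPA for $\hat L=\lhd^*L\rhd^*$. It pushes a dummy for each $\lhd$, treats a popped dummy as the empty stack, and ignores the stack on $\rhd$. A word is stuck in $L$ exactly if its paddings are stuck in $\hat L$. So we may restrict attention to well-matched words in which every cut next to an original letter has at least $n$ pending calls.

*Windows.* A cut $x|y$ of a well-matched word decomposes uniquely as
$$x=u_0c_1u_1\cdots c_hu_h,\qquad y=v_hd_h\cdots v_1d_1v_0,$$
with calls $c_i$, returns $d_i$ and well-matched $u_i,v_i$. We call $h$ its *height*. The *record* of level $i$ is $(c_i,\langle u_i\rangle,\langle v_i\rangle,d_i)$, without letters for $i=0$.

Put $x_i=u_0c_1\cdots c_iu_i$ and $y_j=v_jd_j\cdots d_1v_0$. Let $T_{ij}$ be the set of pairs $(p,q)$ such that, for some stack $\omega$, the automaton $A$ reaches $(p,\omega)$ on $x_i$ and accepts $y_j$ from $(q,\omega)$. For well-matched $s$ we have
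$$x_i\,s\,y_j\in\hat L\iff T_{ij}\cap\langle s\rangle\neq\varnothing. \tag{1}$$
The *window* of the cut consists of the records of the levels $i$ and the relations $T_{ij}$, for $\max(0,h-n)\le i,j\le h$, indexed relative to $h$. It has polynomially many bits.

*Two windows decide a step.* Consider a rule $\ell\to r$ and cuts $x|\ell y$ and $x\ell|y$, of heights $h,h'\ge n$. Let $r$ have $\alpha$ unmatched returns and $\beta$ unmatched calls. Put
$$i=h-\alpha-m-1,\qquad j=h'-\beta-m-1.$$
All cuts from the first to the second have height at least $h'-m>j$. So the suffix $y_j$ is the same for both cuts, and $j<h$. Also $i,j\ge h-n$, so $T_{ij}$ belongs to the first window.

Using primes for the second cut, we have $xry=x_i\,s\,y_j$ with
$$s=(c_{i+1}u_{i+1}\cdots c_hu_h)\;r\;(v'_{h'}d'_{h'}\cdots v'_{j+1}d'_{j+1}).$$
The first factor has $\alpha+m+1$ unmatched calls and the last has $\beta+m+1$ unmatched returns. So $s$ is well matched, and its summary is computable from $r$ and the two windows. By (1), the windows determine whether $xry\in\hat L$.

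*Maintaining the windows.* Our VPA keeps the top record in its state and the lower records on its stack. It computes the summaries $\langle u_i\rangle$, and it guesses and verifies $\langle v_i\rangle$ and $d_i$. Write $I$ for the identity relation and juxtaposition for composition. Write $\langle cVd\rangle$ for the summary of $csd$ when $\langle s\rangle=V$. From a top record $(c,W,V,d)$ the moves are as follows.

- On an internal letter $a$, choose $V'$ with $V=\langle a\rangle V'$ and go to $(c,W\langle a\rangle,V',d)$.
- On a call $c'$, choose $V',V'',d'$ with $V=\langle c'V''d'\rangle V'$. Push $(c,W,V',d)$ and go to $(c',I,V'',d')$.
- On a return, require that it is $d$ and that $V=I$. Pop $(c_0,W_0,V_0,d_0)$ and go to $(c_0,W_0\langle cWd\rangle,V_0,d_0)$.

The VPA starts at level 0 with $W=I$ and any $V$, and it accepts at level 0 with $V=I$. Every well-matched word has an accepting run. In each accepting run all guesses are correct, by induction from the end of the word.

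For $i,j\ge1$, the relation $T_{ij}$ is computable from $T_{i-1,j-1}$ and the records of levels $i$ and $j$: one combines a push on $c_i$ with a pop of the same symbol on $d_j$. If a window contains $T_{i0}$ or $T_{0j}$, then it contains all records, and these relations are computable directly. Hence the window of levels $0,\dots,h$ is a function of the window of levels $0,\dots,h-1$ and the top record. The VPA can thus maintain the current window by storing lower windows on its stack, with a copy of the topmost one in its state.

Finally, let the VPA remember the last $m$ letters and the last $m+1$ windows. It rejects if the padding is insufficient, or if two windows reveal a step into $\hat L$. Its product with $A$ has exponential size and accepts exactly the sufficiently padded, well-matched stuck words. ∎

**Example 20.** For the system $U$, take $b,B$ as calls, $d,D$ as returns, and all other letters as internal. With $i,j,k\ge0$, consider the following languages.

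| | words | restriction | has a reduct in |
|---|---|---|---|
| $L_1$ | $aB^ib^j\,c\,d^jD^ie$ | $j\ge1$ | $L_2$ if $j\ge2$, else $L_4$ |
| $L_2$ | $aB^ib^jBb^k\,c\,Dd^{j+k}D^ie$ | $j\ge1$ | $L_2$ if $j\ge2$, else $L_3$ |
| $L_3$ | $aB^{i+1}b^{j+k}\,c\,d^kDd^jD^ie$ | $j\ge1$ | $L_3$ if $j\ge2$, else $L_1$ |
| $L_4$ | $aB^iXb^j\,c\,YD^{i+j}e$ | | $L_4$ if $i\ge1$, else $L_5$ |
| $L_5$ | $ab^{i+j+2}\,c\,d^jYD^ie$ | | $L_5$ if $i\ge1$, else $L_1$ |

The last column shows that their union is a recurrence set.

Each language is obtained from its regular shape by conditions that a VPA can check. The words of $L_1,\dots,L_4$ are well matched, and those of $L_5$ have exactly two unmatched calls. In addition, the last $d$ is matched with the first $b$ in $L_1$ and $L_2$, and with the last $B$ in $L_3$. So $U$ has a visibly pushdown recurrence set.

## 6 Limits of the Method

By Theorems 10 and 19, the systems with a regular or a visibly pushdown recurrence set are recursively enumerable. Neither property is decidable. Indeed, termination of length-preserving SRSs is undecidable [3], and such a system is non-terminating exactly if it has a finite recurrence set.

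For deterministic context-free languages even enumerability is lost.

**Theorem 21.** *From a deterministic Turing machine $M$ one can compute an SRS $R_M$ with the following properties.*

(i) *If $M$ halts on infinitely many inputs, then $R_M$ terminates.*

(ii) *Otherwise, $R_M$ has a deterministic context-free recurrence set that is closed under rewriting. It also has a non-empty regular language in which every word reaches the language again in one or more steps.*

*Proof.* The system will enumerate words and test whether they encode halting computations.

*Encoding computations.* We use the standard reduction to Post's correspondence problem. View $M$ as an SRS on configurations with end markers. Let the alphabet $J$ consist of the pairs $(r,\ell)$ for its rules $\ell\to r$, and of $(a,\varepsilon)$, $(a,a)$, $(\varepsilon,a)$ for all letters $a$, including a separator $\S$. Let $g,h$ be the morphisms on $J^*$ given by the two components.

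Let $W\subseteq J^*$ be the regular language of words consisting of three parts:

1. an initial configuration followed by $\S$, spelled with letters $(a,\varepsilon)$;
2. any number of blocks, each made of letters $(a,a)$ with $a\neq\S$ and exactly one rule letter, followed by $(\S,\S)$;
3. a halting configuration followed by $\S$, spelled with letters $(\varepsilon,a)$.

The words in $E=\{w\in W: g(w)=h(w)\}$ are exactly the encodings of halting computations. So $E$ is finite exactly if $M$ halts on finitely many inputs.

*An enumerating function.* Rename $J$ as $\{1,\dots,k\}$, and write $\tilde g(y),\tilde h(y)$ for the reversals of $g(y),h(y)$. Define a partial function $\Phi$ as follows. Here $x,y\in J^*$, $i\in J$, $c\in\{0,1\}$, and $v$ is a word over the target alphabet of $g,h$ and a new letter $\bot$.
$$\begin{aligned}
x\,i\triangleleft_c y\,\#\,v&\mapsto x\triangleleft_{c'} i'y\,\#\,v\,\tilde g(i'),\\
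\triangleleft_1\, y\,\#\,v&\mapsto \triangleleft_0\, 1y\,\#\,v\,\tilde g(1),\\
\triangleleft_0\, y\,\#\,v&\mapsto \triangleright\, y\,\#\,v,\\
x\triangleright i\,y\,\#\,v&\mapsto x\,i\triangleright y\,\#\,v',\\
x\triangleright\#\,v&\mapsto x\triangleleft_1\#\qquad\text{unless } x\in W\text{ and }v=\varepsilon.
\end{aligned}$$
In the first line, $(i',c')=(i+c,0)$ if $i+c\le k$, and $(i',c')=(1,1)$ otherwise. In the fourth line, $v'$ is obtained from $v$ by deleting the suffix $\tilde h(i)$ if $v$ has that suffix, and $v'=v\bot$ otherwise.

Let $x^+$ be the successor of $x$ in length-lexicographic order. From $x\triangleleft_1\#$, iteration leads to $\triangleright\,x^+\#\,\tilde g(x^+)$. It then leads to $x^+\triangleright\#\,v$, where $v=\varepsilon$ exactly if $g(x^+)=h(x^+)$. So it continues with $x^+\triangleleft_1\#$ unless $x^+\in E$, in which case it stops. Every infinite orbit reaches a word $x\triangleleft_1\#$. Hence there is no infinite orbit if $E$ is infinite.

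If all words of $E$ are shorter than $n$, put
$$\begin{aligned}
H={}&\{x\triangleleft_c y\,\#\,\tilde g(y): |xy|\ge n\}\\
&\cup\{x\triangleright y\,\#\,v: |xy|\ge n,\text{ and }xy\notin W\text{ or }v\ne\tilde h(y)\}.
\end{aligned}$$
Inspection of the five lines shows that $\Phi$ is defined on $H$ and maps $H$ into $H$. The third line is where $y\notin E$ is used. The language $H$ is deterministic context-free: push $g(y)$ or $h(y)$, according to the marker, and compare it with the word after $\#$.

*The rewriting system.* The function $\Phi$ is computed by a deterministic left-to-right finite transducer with final outputs, since a bounded delay of the output suffices. Let $q_0$ be its initial state. As in [14], we use a barred copy of the alphabet to the left of the head. The rules of $R_M$ are
$$\begin{aligned}
q\,a&\to\bar z\,q' &&\text{if } q \text{ reads } a,\text{ outputs } z\text{ and goes to }q',\\
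q\dashv{}&\to\bar z\,\varrho\dashv &&\text{if } q \text{ has final output } z,\\
\bar a\,\varrho&\to\varrho\,a &&\text{for every letter } a,\\
\vdash\varrho&\to{}\vdash q_0.
\end{aligned}$$

Call the states and $\varrho$ *heads*. In an arbitrary word, the *territory* of a head consists of the head, the maximal block of barred letters and symbols $\vdash$ to its left, and the maximal block of unbarred letters and symbols $\dashv$ to its right. Territories are disjoint. Each step acts within one of them and preserves the decomposition.

In an infinite reduction some head moves infinitely often. Each sweep is finite, so this head travels back and forth between a $\vdash$ and a $\dashv$. At successive visits to the left end, the factor between these markers changes from $\varrho w$ to $\varrho\Phi(w)$. This gives an infinite orbit of $\Phi$, which proves (i).

For (ii), let $L$ consist of the following words:

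- $\vdash\bar u\,\varrho\,v\dashv$, where $uv\in H$;
- $\vdash\bar u\,q\,v\dashv$, where the transducer started in $q$ maps $v$ to a word $v'$ with $uv'\in H$.

This is the inverse image of $H$ under a deterministic finite transducer, so it is deterministic context-free [11]. Every word of $L$ has exactly one reduct. That reduct is in $L$, where the last rule uses $\Phi(H)\subseteq H$. Finally, the words $\vdash\varrho\,x\triangleleft_1\#\dashv$ with $|x|\ge n$ form the required regular language. ∎

**Corollary 22.** *For SRSs, having a context-free recurrence set is $\Sigma^0_2$-complete, and so is having a deterministic context-free one. No recursively enumerable class of non-terminating SRSs contains all systems with a deterministic context-free recurrence set. The same holds for the systems with a non-empty regular language in which every word reaches the language again in one or more steps.*

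*Proof.* Membership in $\Sigma^0_2$ follows by quantifying existentially over a pushdown automaton and universally over words. The set of machines that halt on finitely many inputs is $\Sigma^0_2$-complete [20], so Theorem 21 gives hardness. A class as in the last two statements would contain $R_M$ exactly if $M$ is in this set, which is not recursively enumerable. ∎

It remains to consider a bounded number of steps. For left-linear systems, the automaton in the proof of Theorem 14(ii) also recognizes the terms with a reduct in a given regular language. By iteration, any fixed number of steps can be decided. This does not extend to arbitrary systems.

**Proposition 23.** *Given a TRS and a regular language $L$, it is undecidable whether every term of $L$ reaches $L$ in at least one and at most four steps.*

*Proof.* Take a two-counter machine in which the two targets of each zero test differ. Write sequences of configurations as lists
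$$c_{i_0}(m_0,n_0,c_{i_1}(m_1,n_1,\dots\mathrm{nil})),$$
where the $i_j$ are instruction labels and the counters of entry $j$ have the form $s^*(z_{j\bmod2})$.

Let $L_0$ be the regular set of lists that start in the initial configuration, end in a halting one, respect the control flow and zero tests, and have a non-zero counter after each increment of that counter. For consecutive labels $i,i'$ and each counter, correctness requires
$$\text{old value}-a=\text{new value}-b.$$
Here $(a,b)\in\{(1,0),(0,0),(0,1)\}$ is determined by $i,i'$ and the counter. In $L_0$ both sides are non-negative.

Take the rules
$$s(x)\to e,\qquad e\to y_\iota,\qquad z_\iota\to y_\iota\quad(\iota=0,1),\qquad \mathrm{ok}(x,x')\to\mathrm{ok}(x,x'),$$
the *comparisons*
$$c_i(s^a(x),x_1,c_{i'}(s^b(x),x_2,x_3))\to\mathrm{ok}(x,x),$$
and the analogous comparisons for the second counter. Let $L_1$ consist of the terms containing some $\mathrm{ok}(u,u')$ with $u,u'\in s^*(y_0)\cup s^*(y_1)$. Put $L=L_0\cup L_1$. Terms of $L_1$ rewrite to themselves, and no step produces a term of $L_0$.

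Suppose that a list in $L_0$ violates one of the equations, and let the smaller side end in $z_\iota$. Cut the larger side to the same length by $s(x)\to e\to y_\iota$, apply $z_\iota\to y_\iota$ to the smaller side, and compare. This reaches $L_1$ in four steps.

Conversely, suppose that a list in $L_0$ reaches $L_1$ within four steps. Consider the comparison that creates the relevant $\mathrm{ok}$. Its two counters originally end in different constants $z_0,z_1$, so at the time of comparison both end in $e$ or both end in the same $y_\iota$.

The first case needs five steps: two cuts, the comparison, and two steps to remove the copies of $e$. In the second case, the counter that ended in $z_{1-\iota}$ needs two steps and is strictly shortened. The other counter gets only the step $z_\iota\to y_\iota$. So the equation was violated.

Thus $L$ has the stated property exactly if the machine does not halt. ∎

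## 7 Conclusions and Future Work

For regular recurrence sets, left-linearity is unnecessary, there is a complete local criterion, and testing a given automaton is EXPTIME-complete. On strings the test extends at the same cost to visibly pushdown languages, which are strictly more powerful as witnesses. For deterministic context-free languages the existence of a witness is as hard as the halting-on-finitely-many-inputs problem, so every checkable criterion for them is incomplete.

Our positive result beyond regular languages concerns strings. An exact test for a useful class of non-regular tree languages remains to be found, and we do not claim to subsume the pattern techniques of [7, 18, 19]. Between Theorem 10 and Proposition 23, the cases of two and three steps are open. We have not implemented the criteria, and it would be useful to learn how the encoding of Remark 15 compares in practice with that of [8].
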